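# Generic tracial dynamics from the open mapping theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacelon proved that a generic trace-preserving automorphism of a suitable classifiable C\*-algebra is chaotic and weakly mixing on the extreme traces, with a companion result for endomorphisms when the extreme traces form an interval. We give a short proof of both. For automorphisms, the approximation step of the original proof is replaced by the open mapping theorem for Polish groups. The endomorphism case reduces to the automorphism case by twisting a cube. The proof treats unital and nonunital algebras together and needs no hypothesis on $K_1$.

## 1. The theorem and what is new

### Setting

Write $T(A)$ for the tracial state space of a C\*-algebra $A$, write $X_A=\partial_eT(A)$ for its extreme boundary, and put $I=[0,1]$. Let $\mathcal C$ be the class of C\*-algebras $A$ such that:

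* $A$ is infinite-dimensional, separable and algebraically simple, has finite nuclear dimension, and satisfies the UCT;
* $T(A)$ is nonempty and compact, and $X_A$ is compact;
* $A$ has *trivial tracial pairing*: all tracial states induce the same homomorphism $r_A\colon K_0(A)\to\mathbb R$, and $r_A=0$ if $A$ is nonunital.

For $A\in\mathcal C$, the map $\mu\mapsto\tau_\mu=\int x\,d\mu(x)$ is an affine homeomorphism from the Borel probability measures on $X_A$ onto $T(A)$.

A *morphism* $\varphi\colon A\to B$ is a \*-homomorphism such that $x\circ\varphi\in X_A$ for every $x\in X_B$. It induces the continuous map
$$\varphi^*\colon X_B\to X_A,\qquad \varphi^*(x)=x\circ\varphi .$$
Let $\operatorname{End}(A)$ be the set of morphisms $A\to A$; this is $\operatorname{End}(A,X_A)$ in [J1]. Let $\operatorname{End}(A,\tau)$ and $\operatorname{Aut}(A,\tau)$ consist of the morphisms and automorphisms that fix $\tau$. These spaces carry the point-norm topology. The topology on $\operatorname{Aut}(A)$ in [J1] also asks for convergence of inverses up to unitary conjugation. That is automatic, since
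$$\|\alpha_n^{-1}(a)-\alpha^{-1}(a)\|=\|\alpha(b)-\alpha_n(b)\|\quad\text{for } b=\alpha^{-1}(a).$$

Spaces of continuous maps carry the uniform topology. We write $\operatorname{Homeo}(X,\mu)$ and $C(X,X;\mu)$ for the $\mu$-preserving homeomorphisms and continuous maps. A set is *residual* if it contains a dense $G_\delta$ set. *Chaotic* is meant in Devaney's sense: transitive, with dense periodic points and sensitive dependence on initial conditions. An *OU measure* on a compact topological manifold is a nonatomic Borel probability measure of full support that vanishes on the boundary.

**Theorem 1.** *Let $A\in\mathcal C$. Suppose that $X_A$ is a compact connected topological manifold, and let $\mu$ be an OU measure on $X_A$.*

*(a) If $\dim X_A\ge2$, then the set of $\alpha$ for which $\alpha^*$ is weakly mixing and chaotic is residual in $\operatorname{Aut}(A,\tau_\mu)$.*

*(b) If $X_A=I$, then the set of $\alpha$ for which $\alpha^*$ is weakly mixing and chaotic is residual in $\operatorname{End}(A,\tau_\mu)$. The set of $\alpha$ for which $\alpha^*$ is strongly mixing is dense and meagre there.*

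With the extra assumption that $K_1(A)$ is torsion-free, this is the main theorem of Jacelon [J1, Theorem 3.5], the precise form of the first theorem of his introduction. Connectedness and the dimension bound in (a) are necessary; see Section 5.

### The known proof

Jacelon quotes genericity theorems for maps of manifolds, stated as (D1) and (D2) below. The work lies in transferring them to $A$ [J1, Theorem 3.4]. One must show that a small perturbation of $\alpha^*$ comes from a small perturbation of $\alpha$.

For this he enlarges the Elliott invariant by total $K$-theory and Hausdorffised algebraic $K_1$. He splits an exact sequence for the latter group, builds a perturbed morphism of the enlarged invariant, checks its compatibility conditions, and controls its size using the de la Harpe–Skandalis determinant. He then applies an existence theorem and a quantitative uniqueness theorem for morphisms $A\to A$, with separate versions for unital and stably projectionless algebras.

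The remark after [J1, Theorem 3.5] sketches how a further adjustment, using [CGSTW], removes the assumption on $K_1$. The later account [J2, §6] also relies on the enlarged invariant. I know of no other proof.

### The new proof

We deduce Theorem 1 from the following statement, which involves no measure and no dynamics.

**Theorem 2.** *Let $A\in\mathcal C$.*

*(a) The map $\operatorname{Aut}(A)\to\operatorname{Homeo}(X_A)$, $\alpha\mapsto\alpha^*$, is a continuous open surjection.*

*(b) If $X_A=I$, then the map $\operatorname{End}(A)\to C(I,I)$, $\alpha\mapsto\alpha^*$, is a continuous open surjection.*

The contribution is the proof. In (a), openness follows from surjectivity by Baire category: once every homeomorphism has some lift, small homeomorphisms have small lifts. In (b), we realise a perturbation of an interval map by a small homeomorphism of $I^3$ and apply (a). The enlarged invariant, the compatibility checks and the quantitative uniqueness theorems all drop out of the argument.

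## 2. Quoted results

### Dynamics

We use the same results as [J1].

**(D1)** Let $X$ be a compact connected manifold of dimension at least two, with an OU measure $\mu$. The weakly mixing elements of $\operatorname{Homeo}(X,\mu)$ are residual ([KS]; see [AP, Theorem 10.3]). So are the chaotic elements [AD, DF].

**(D2)** Let $\mu$ be an OU measure on $I$. The elements of $C(I,I;\mu)$ that are weakly mixing and chaotic are residual. The strongly mixing elements are dense and meagre [BT].

### C\*-algebras

By the *$K$-data* of $A\in\mathcal C$ we mean $(K_0(A),K_1(A),r_A)$, together with $[1_A]$ if $A$ is unital.

**(C1) Isomorphism theorem.** If $A,B\in\mathcal C$ have isomorphic $K$-data, then every homeomorphism $X_B\to X_A$ is induced by an isomorphism $A\to B$.

This is the usual statement that isomorphisms of Elliott invariants lift, specialised to $\mathcal C$. A homeomorphism of boundaries extends affinely by pushing forward measures. The extension respects the pairing because the pairing does not depend on the trace. The pairing in turn determines the order on $K_0$.

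For unital algebras see [GLN, EGLN1, TWW], or [CGSTW]. Nonunital members of $\mathcal C$ are stably projectionless and have continuous scale [EGLN2, §5]; for them see [GL, Theorem 13.1 and §15].

The isomorphism theorem is deep, and it is also an input to [J1]. It is the only classification result needed for part (a) of either theorem. We use it only to produce some lift, with no control over which one.

Part (b) uses two further facts. Let $\mathcal C_0$ consist of the unital $D\in\mathcal C$ with $(K_0(D),[1_D],K_1(D))\cong(\mathbb Z,1,0)$.

**(C2) Models.** For each $A\in\mathcal C$ there is $A_0\in\mathcal C$ with the same $K$-data and a unique tracial state ([GLN, Theorem 13.50], [GL, Theorem 7.11]). Every nonempty compact metrisable space is $X_D$ for some $D\in\mathcal C_0$ that is an inductive limit of prime dimension drop algebras [JS, Theorem 4.5].

**(C3) Maps between dimension drop limits.** If $D_1,D_2\in\mathcal C_0$, then every continuous affine map $T(D_2)\to T(D_1)$ is induced by a unital \*-homomorphism $D_1\to D_2$, unique up to approximate unitary equivalence.

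This is a special case of Robert's theorem [R, Theorem 1.0.1 and §6]. By (C1) and (C2), each $D_i$ is a simple limit of prime dimension drop algebras. It has stable rank one, and its Cuntz semigroup consists of the multiples of $[1]$ and the strictly positive lower semicontinuous affine functions on $T(D_i)$.

## 3. Automorphisms

For $A\in\mathcal C$, the map $\alpha\mapsto\alpha^*$ is continuous on $\operatorname{End}(A)$. To see this, take a dense sequence $(a_k)$ in the unit ball of $A$ and metrise $X_A$ by $d(x,y)=\sum_k2^{-k}|x(a_k)-y(a_k)|$. Then
$$\sup_{x\in X_A}d(\alpha^*x,\beta^*x)\le\sum_k2^{-k}\|\alpha(a_k)-\beta(a_k)\|.\tag{1}$$

We recall the classical open mapping theorem, which goes back to Banach, with its standard proof.

**Lemma 3.** *A continuous surjective homomorphism $q\colon G\to H$ of Polish groups is open.*

*Proof.* Let $U$ be a neighbourhood of $1_G$, and choose an open $V\ni1_G$ with $V^{-1}V\subseteq U$. Countably many translates of $V$ cover $G$, so countably many translates of $q(V)$ cover $H$. Hence $q(V)$ is not meagre. It is analytic, so it has the Baire property [K, 21.6]. By Pettis's lemma [K, 9.9], $q(V)^{-1}q(V)$ is a neighbourhood of $1_H$, and it lies in $q(U)$. ∎

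*Proof of Theorem 2(a).* The groups $\operatorname{Aut}(A)$ and $\operatorname{Homeo}(X_A)$ are Polish, because $A$ is separable and $X_A$ is compact metrisable. The map $\alpha\mapsto(\alpha^{-1})^*$ is a homomorphism between them. It is continuous by (1), and surjective by (C1) with $B=A$. By Lemma 3 it is open. Since inversion is a homeomorphism of $\operatorname{Aut}(A)$, the map $\alpha\mapsto\alpha^*$ is also a continuous open surjection. ∎

**Lemma 4.** *Let $p\colon P\to Q$ be continuous and open, and let $V\subseteq S\subseteq Q$. If $V$ is dense, residual or meagre in $S$, then $p^{-1}(V)$ has the same property in $p^{-1}(S)$.*

*Proof.* Since $p(U\cap p^{-1}(S))=p(U)\cap S$, the restriction $p^{-1}(S)\to S$ is continuous and open. Under this restriction, preimages of dense sets are dense by openness, and preimages of open sets are open by continuity. Taking countable intersections and complements gives the other two assertions. ∎

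*Proof of Theorem 1(a).* For $\alpha\in\operatorname{End}(A)$ we have $\tau_\mu\circ\alpha=\int\alpha^*(x)\,d\mu(x)$. By uniqueness of representing measures,
$$\tau_\mu\circ\alpha=\tau_\mu\iff\alpha^*\text{ preserves }\mu.\tag{2}$$
So $\operatorname{Aut}(A,\tau_\mu)$ is the full preimage of $S=\operatorname{Homeo}(X_A,\mu)$ under the map of Theorem 2(a). By (D1) and Baire's theorem, the elements that are both weakly mixing and chaotic are residual in $S$. Apply Lemma 4. ∎

## 4. Endomorphisms over the interval

Nearby maps $f,g\colon I\to I$ need not differ by a homeomorphism of $I$. Their graphs, placed on a face of the cube, do differ by a small homeomorphism of the cube. This is a variant of Klee's graph trick from geometric topology. We apply it after tensoring $A$ with an algebra whose extreme traces form a square.

We first record some standard facts about such tensor products.

**Lemma 5.** *Let $A\in\mathcal C$ and $E\in\mathcal C_0$. Then $A\otimes E\in\mathcal C$, and $(x,y)\mapsto x\otimes y$ identifies $X_A\times X_E$ with $X_{A\otimes E}$. The morphism $\iota(a)=a\otimes1$ induces an isomorphism of $K$-data, and $\iota^*(x,y)=x$.*

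*Proof.* Separability, simplicity, finite nuclear dimension and the UCT pass to $A\otimes E$. By the Künneth theorem, $\iota$ induces isomorphisms on $K_0$ and $K_1$.

Since $\iota(A)$ contains an approximate unit, $T(A\otimes E)$ is the set of positive tracial functionals $\sigma$ of norm at most one with $\sigma\circ\iota\in T(A)$. It is therefore compact, and each of its elements satisfies $\sigma(\iota_*k)=r_A(k)$ for $k\in K_0(A)$. This gives trivial pairing and the isomorphism of $K$-data.

A tracial state is extreme exactly when its GNS representation generates a factor. If two commuting von Neumann algebras generate a finite factor, then both are factors and the trace is their product trace. Conversely, a tensor product of factors is a factor. So $(x,y)\mapsto x\otimes y$ is a continuous bijection $X_A\times X_E\to X_{A\otimes E}$, and hence a homeomorphism by compactness.

It remains to check algebraic simplicity. For a simple C\*-algebra, this means that the algebra equals its Pedersen ideal. A strictly positive $e\in A$ lies in the Pedersen ideal of $A$, so $e\otimes1$ lies in that of $A\otimes E$. The latter ideal then contains the hereditary C\*-subalgebra generated by $e\otimes1$ [P, 5.6.2], which is all of $A\otimes E$. ∎

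*Proof of Theorem 2(b).* Continuity is (1). Fix $\alpha\in\operatorname{End}(A)$, put $f=\alpha^*$, and let $g_n\to f$ in $C(I,I)$. We shall construct $\beta_n\in\operatorname{End}(A)$ with
$$\beta_n^*=g_n\ \text{ for every }n,\qquad\beta_n\to\alpha.\tag{3}$$
This proves openness: if the image of a neighbourhood of $\alpha$ were not a neighbourhood of $f$, we could choose all the $g_n$ outside that image, contradicting (3). It also proves surjectivity, since we may take $\alpha=\mathrm{id}$ and $g_1$ is arbitrary.

By (C2), choose $E\in\mathcal C_0$ with $X_E=I^2$. By Lemma 5, $A\otimes E\in\mathcal C$ and $X_{A\otimes E}=I^3$.

**Step 1: approximate left inverses of $\iota$.** We claim that there are morphisms $m_n\colon A\otimes E\to A$ with
$$m_n^*(x)=(x,0,x)\quad(x\in I),\qquad m_n(a\otimes1)\to a\quad(a\in A).\tag{4}$$

Take $A_0$ as in (C2), and take $D\in\mathcal C_0$ with $X_D=I$. By Lemma 5 and (C1), we may identify $A$ with $A_0\otimes D$, compatibly with the identifications of their boundaries with $I$.

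Since $D\otimes E\in\mathcal C_0$, (C3) gives a unital morphism $m\colon D\otimes E\to D$ with $m^*(x)=(x,0,x)$. The endomorphism $d\mapsto m(d\otimes1)$ of $D$ fixes every trace. By (C3) again, there are unitaries $u_n\in D$ with $u_nm(d\otimes1)u_n^*\to d$ for all $d\in D$. The maps
$$m_n=\mathrm{id}_{A_0}\otimes(\operatorname{Ad}u_n\circ m)$$
satisfy (4). The convergence holds on elementary tensors, and hence everywhere because the maps are contractive.

**Step 2: twisting the cube.** For $r\in\mathbb R$, let $R_r$ move each point of the boundary of the square $I^2$ anticlockwise through arc length $r$. Extend it radially from the centre $c$ by
$$R_r\big(c+\lambda(z-c)\big)=c+\lambda(R_rz-c)\qquad(z\in\partial(I^2),\ 0\le\lambda\le1).$$
This is a continuous flow on $I^2$, and $R_r(s,0)=(s+r,0)$ whenever $s,s+r\in I$. Define
$$h_n(s,t,x)=\big(R_{g_n(x)-f(x)}(s,t),\,x\big).$$
Each $h_n$ is a homeomorphism of $I^3$, with inverse obtained by reversing the flow. Moreover $h_n\to\mathrm{id}$ uniformly, and
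$$h_n(f(x),0,x)=(g_n(x),0,x).\tag{5}$$

Apply Theorem 2(a) to $A\otimes E$. Every $h_n$ has a lift, and every neighbourhood of the identity contains a lift of $h_n$ for all large $n$. Since $\operatorname{Aut}(A\otimes E)$ is metrisable, we can choose automorphisms $\theta_n$ with $\theta_n^*=h_n$ and $\theta_n\to\mathrm{id}$.

**Step 3: composing.** Put
$$\beta_n=m_n\circ(\alpha\otimes\mathrm{id}_E)\circ\theta_n\circ\iota .$$
This is a composite of morphisms. By (4) and (5), $\beta_n^*$ is the map
$$x\longmapsto(x,0,x)\longmapsto(f(x),0,x)\longmapsto(g_n(x),0,x)\longmapsto g_n(x).$$
Since \*-homomorphisms are contractive, for every $a\in A$ we have
$$\|\beta_n(a)-\alpha(a)\|\le\|\theta_n(a\otimes1)-a\otimes1\|+\|m_n(\alpha(a)\otimes1)-\alpha(a)\|\longrightarrow0 .$$
This proves (3). ∎

*Proof of Theorem 1(b).* By (2), $\operatorname{End}(A,\tau_\mu)$ is the full preimage of $C(I,I;\mu)$ under the map of Theorem 2(b). Apply Lemma 4 to the sets in (D2). ∎

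## 5. The hypotheses of Theorem 1(a)

Connectedness is assumed in the introduction of [J1] but not repeated in its Theorem 3.5. The dimension bound appears in that theorem but is omitted from the weak mixing assertion in the introduction. Both are needed.

* On a disconnected compact manifold, some power of any homeomorphism preserves every component. That power is not ergodic for a measure of full support, so the homeomorphism is not weakly mixing.
* On the interval or the circle, a change of coordinates turns an OU measure into Lebesgue measure. A measure-preserving homeomorphism $h$ is then an isometry. The metric is a nonconstant $h\times h$-invariant function, so $h$ is not weakly mixing.

For unital algebras, trivial pairing is necessary too. Suppose that $x\mapsto x(p)$ is nonconstant on $X_A$ for some projection $p\in M_k(A)$. For all $\alpha$ in a neighbourhood of the identity we have $\|\alpha(p)-p\|<1$, so $\alpha(p)$ is equivalent to $p$. The continuous function $x\mapsto x(p)$ is then $\alpha^*$-invariant, and $\alpha^*$ is not ergodic.
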